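\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{result}{Result}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\Large\sc Patterned matrices with independent entries:\\ a proof without counting circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bose, Saha and Sen proved that the expected spectral distributions of the reverse circulant, symmetric circulant, Toeplitz and Hankel matrices converge for a wide class of independent entries, whose laws may depend on the position and on the dimension. Their proof counts circuits separately for each pattern.

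We give one short proof for all four patterns. Each expected moment is written exactly as a finite sum of integrals. The limit of each integrand can be read off at a generic point, and bounded convergence finishes the computation. The same argument shows that the random spectral distribution converges in probability to this limit if and only if the limiting fourth moment profile of the entries vanishes.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a real symmetric $n\times n$ random matrix $A_n$ with eigenvalues $\lambda_1,\ldots,\lambda_n$, the measure
\[
\mu_{A_n}=\frac1n\sum_{i=1}^n\delta_{\lambda_i}
\]
is the \textit{empirical spectral distribution} (ESD), and $\E\mu_{A_n}$ is the \textit{expected} ESD (EESD). A weak limit of either is called a \textit{limiting spectral distribution} (LSD). The ESD converges weakly \textit{in probability} to $\mu$ if $\int f\,d\mu_{A_n}\to\int f\,d\mu$ in probability for every bounded Lipschitz $f$.

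Let $[n]=\{1,\ldots,n\}$. The following matrices are built from real variables $x_j$, with rows and columns indexed by $p,q\in[n]$.

\medskip
\noindent\textbf{Reverse circulant matrix:} $RC_n=\big(x_{(p+q-2)\bmod n}\big)$.

\smallskip
\noindent\textbf{Symmetric circulant matrix:} $SC_n=\big(x_{\min(|p-q|,\,n-|p-q|)}\big)$.

\smallskip
\noindent\textbf{Symmetric Toeplitz matrix:} $T_n=\big(x_{|p-q|}\big)$.

\smallskip
\noindent\textbf{Hankel matrix:} $H_n=\big(x_{p+q}\big)$.
\medskip

Bose, Saha and Sen \cite{BSS} found the LSD of these matrices when the $x_j$ are independent and their truncated even moments are $O(1/n)$. In this regime, partitions with blocks of any even size can contribute to the limit moments. Our aim is a simpler proof of their theorems.

The idea is as follows. A term of $\Tr(A_n^k)$ is a closed walk. Divide its starting point and the subscripts of its entries by $n$, and regard them as real variables. For almost all values of these variables, the walk closes only if each subscript cancels out identically. This one observation selects the contributing partitions for every pattern and disposes of all other terms.

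Section \ref{sec:existing} reviews earlier work and Section \ref{sec:main} states the theorems. Section \ref{sec:prelim} describes the walks, Section \ref{sec:limit} computes the limit moments, and Section \ref{sec:proofs} completes the proofs. Section \ref{sec:disc} gives examples.

\section{Existing results}\label{sec:existing}

The i.i.d.\ case is due to Bose and Mitra \cite{BM} and Bose and Sen \cite{BS} for the circulants, and to Bryc, Dembo and Jiang \cite{BDJ} for $T_n$ and $H_n$. Hammond and Miller \cite{HM} treated $T_n$ independently.

\begin{result}\label{res:iid}
Let the $x_j$ be i.i.d., centred and of unit variance. After division by $\sqrt n$, each of the four matrices has a non-random almost sure LSD. It has density $|x|e^{-x^2}$ for $RC_n$ and is standard normal for $SC_n$.
\end{result}

The sparse case is due to Banerjee and Bose \cite{BB}.

\begin{result}
Let the $x_j$ be i.i.d.\ Bernoulli$(p_n)$ with $np_n\to\lambda\in(0,\infty)$. Then the EESD of each of the four matrices converges weakly, while the ESD converges in distribution to a random measure.
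\end{result}

The theorems of \cite{BSS} unify and extend the EESD parts of these results, and their proof is the only one we know in that generality. It classifies circuits by words and determines which generating vertices can be chosen freely. This takes four counting lemmas, one per pattern. They are followed by four moment computations and a separate estimate for words in which a letter occurs an odd number of times. Bose and Vishwakarma \cite{BV} recently gave another proof of Result \ref{res:iid} for $T_n$ and $H_n$, in a regime where only pair partitions contribute.

We borrow from three sources. Expanding the trace by the steps of a walk, rather than by its vertices, is the method of Liu and Wang \cite[Lemmas 2.4 and 2.5]{LW} for Toeplitz and Hankel band matrices. They then count degrees of freedom to reduce to pair partitions. Rational independence of rescaled subscripts was used by Biswas and Sen \cite{BiS} to prove equidistribution of Fourier phases for heavy-tailed Toeplitz matrices. Centring, the removal of the truncation and the use of Carleman's condition are standard, and we follow \cite{BSS} there. Our contribution is to replace all the counting of circuits, for the four patterns at once, by the pointwise statement of Lemma \ref{lem:generic}. No result of the papers cited in this section is used in the proofs.

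\section{Main results}\label{sec:main}

Let $\mathcal P(k)$ be the set of partitions of $[k]$. Write $|\sigma|$ for the number of blocks of $\sigma$. For a sequence $(b_m)$, put $b_\sigma=\prod_{V\in\sigma}b_{|V|}$.

\medskip
\noindent\textbf{Even partition:} all blocks have even size. These form the set $E(k)$.

\smallskip
\noindent\textbf{Symmetric partition:} every block contains as many odd as even integers. These form the set $S(k)$.
\medskip

We call the subscript of an entry its \textit{label}, and write $J_n$ for the set of labels that occur in the matrix. Then $J_n\subset[0,cn]$, where
\[
c=1,\ \tfrac12,\ 1,\ 2\qquad\text{for}\qquad RC_n,\ SC_n,\ T_n,\ H_n\quad\text{respectively}.
\]
For each $n$, the entries $x_j=x_{j,n}$, $j\in J_n$, are independent.

\medskip
\noindent\textbf{Assumption A.} There are $t_n\in[0,\infty]$ and bounded Riemann integrable functions $g_{2m,n}$ on $[0,c]$ such that the following hold with $y_j=x_j\one_{\{|x_j|\le t_n\}}$.
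\begin{enumerate}
\item[(i)] For all $m\ge1$ and $\alpha<1$,
\[
n\,\E[y_j^{2m}]=g_{2m,n}(j/n)\quad(j\in J_n),\qquad
n^{\alpha}\max_{j\in J_n}\big|\E[y_j^{2m-1}]\big|\to0 .
\]
\item[(ii)] For each $m$, the sequence $g_{2m,n}$ has a uniform limit $g_{2m}$.
\item[(iii)] With $M_{2m}=\sup|g_{2m}|$ and $\alpha_{2k}=\sum_{\sigma\in E(2k)}M_\sigma$, we have $\sum_k\alpha_{2k}^{-1/(2k)}=\infty$.
\end{enumerate}

Assumption A is in force in all the theorems below, and $Z_n$ denotes the matrix of the given pattern with entries $y_j$. The truncation is removed under the condition
\begin{equation}\label{eq:trunc}
\sum_{j\in J_n}\E\big[x_j^2\one_{\{|x_j|>t_n\}}\big]\to0 .
\end{equation}
The first three theorems are those of \cite{BSS}, with the same numbers.

\begin{theorem}\label{thm:rc}
(a) For the reverse circulant pattern, $\E\mu_{Z_n}$ converges weakly to a symmetric law $\mu$ whose $2k$th moment is
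\[
\sum_{\sigma\in S(2k)}C_\sigma,\qquad\text{where } C_{2m}=\int_0^1g_{2m}(t)\,dt .
\]
If the entries are i.i.d.\ for each $n$, then $C_{2m}=\lim_n n\E[y_1^{2m}]$.

\noindent(b) Under \eqref{eq:trunc}, $\E\mu_{RC_n}$ also converges weakly to $\mu$.
\end{theorem}

\begin{theorem}\label{thm:sc}
(a) For the symmetric circulant pattern, $\E\mu_{Z_n}$ converges weakly to a symmetric law $\mu$ whose $2k$th moment is
\[
\sum_{\sigma\in E(2k)}a_\sigma C_\sigma,\qquad\text{where } a_{2m}=\frac12\binom{2m}{m},\quad C_{2m}=2\int_0^{1/2}g_{2m}(t)\,dt .
\]
If the entries are i.i.d.\ for each $n$, then $C_{2m}=\lim_n n\E[y_1^{2m}]$.

\noindent(b) Under \eqref{eq:trunc}, $\E\mu_{SC_n}$ also converges weakly to $\mu$.
\end{theorem}

\begin{theorem}\label{thm:th}
(a) For the Toeplitz (respectively, Hankel) pattern, $\E\mu_{Z_n}$ converges weakly to a symmetric law $\mu$. Its moments are given in terms of the $g_{2m}$ by \eqref{eq:beta}.

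\noindent(b) Under \eqref{eq:trunc}, $\E\mu_{T_n}$ (respectively, $\E\mu_{H_n}$) also converges weakly to $\mu$.
\end{theorem}

\begin{remark}
Three points in the arXiv text of \cite{BSS} need care.
\begin{enumerate}
\item[(i)] Assumption A is printed there for $0\le j<n$ and the interval $[0,1]$. For $H_n$ it has to cover all the labels, and so the interval $[0,2]$, as it does in the proof given there.
\item[(ii)] The absolute value in A(i) is not printed. It is used there, and it is necessary (Section \ref{sec:odd}).
\item[(iii)] Theorem 3.3(b) is printed with convergence of the ESD, almost surely or in probability. Both forms are false in general (Section \ref{sec:sparse}). The authors' erratum \cite{Err} withdraws the almost sure claims and retains the convergence of the EESD, which is what we have stated.
\end{enumerate}
\end{remark}

The next theorem says exactly when convergence in probability does hold.

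\begin{theorem}\label{thm:prob}
For each of the four patterns, $\mu_{Z_n}$ converges weakly in probability to $\mu$ if and only if $g_4=0$ almost everywhere on $[0,c]$. Under \eqref{eq:trunc}, the same is true of the matrix with entries $x_j$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Let $L(p,q)$ be the label at position $(p,q)$; this is the \textit{link function} of \cite{BS}. A simultaneous cyclic shift of rows and columns preserves the spectrum, so for $RC_n$ we may take $L(p,q)=(p+q)\bmod n$. Put
\[
\eta=1,\ D=\{1,-1\}\quad\text{for } SC_n,\ T_n;\qquad\quad
\eta=-1,\ D=\{1\}\quad\text{for } RC_n,\ H_n .
\]
For $p,q\in[n]$ and an integer $0<j<cn$, the four definitions then read
\begin{equation}\label{eq:link}
L(p,q)=j\iff q=\eta p+\eps j\ \text{ for some }\eps\in D,
\end{equation}
where the equation on the right is taken modulo $n$ for the two circulants. The sign $\eps$ is unique, because $j\ne0$ and, for $SC_n$, $0<2j<n$.

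\medskip
\noindent\textbf{Walk:} Fix $\sigma\in\mathcal P(k)$ and $\eps\in D^k$. For real variables $v$ and $u=(u_V)_{V\in\sigma}$, define
\[
v_0=v,\qquad v_r=\eta v_{r-1}+\eps_r u_V\quad\text{for } r\in V\in\sigma .
\]
Each $v_r$ is a linear form in $(v,u)$ with integer coefficients. Multiplying the recursion by $\eta^r$ and summing gives
\begin{equation}\label{eq:end}
\eta^kv_k=v+\sum_{V\in\sigma}d_Vu_V,\qquad\text{where } d_V=\sum_{r\in V}\eta^r\eps_r .
\end{equation}

\noindent\textbf{Balanced pair:} Call $(\sigma,\eps)$ \textit{balanced} if every $d_V$ is zero. In that case all blocks have even size, so $k$ is even and $\eta^k=1$. Hence, by \eqref{eq:end}, the form $v_k-v_0$ is identically zero if and only if $(\sigma,\eps)$ is balanced.

\medskip
\noindent\textbf{Two indicators:} Let $K_{\sigma,\eps}(v,u)=\one\big(v_1,\ldots,v_k\in(0,1]\big)$ for $T_n$ and $H_n$, and let $K_{\sigma,\eps}\equiv1$ for the circulants. Put
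\[
\chi_{\sigma,\eps}(v,u)=K_{\sigma,\eps}(v,u)\,\one(\text{the $u_V$ are distinct})\,\one(v_k=v_0),
\]
where $v_k=v_0$ is taken modulo $1$ for the circulants. Neither function depends on $n$.

\section{Existence of $\lim_{n\to\infty}\frac1n\E[\Tr(W_n^k)]$}\label{sec:limit}

\begin{lemma}\label{lem:generic}
Almost every $(v,u)$ has a neighbourhood on which $\chi_{\sigma,\eps}$ is constant. The constant is $K_{\sigma,\eps}(v,u)$ if $(\sigma,\eps)$ is balanced, and $0$ otherwise.
\end{lemma}

\begin{proof}
Take a point at which no non-zero linear form with integer coefficients has an integer value. This excludes only countably many hyperplanes. Each of the finitely many conditions in $\chi_{\sigma,\eps}$ asks whether a form $v_r$, $u_V-u_{V'}$ or $v_k-v_0$ lies in $(0,1]$, $\{0\}$ or $\mathbb Z$. The boundaries of these sets consist of integers, so no answer changes near our point. At that point the $u_V$ are distinct, and the walk closes if and only if $v_k-v_0$ is the zero form, that is, if and only if $(\sigma,\eps)$ is balanced.
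\end{proof}

\begin{lemma}\label{lem:moments}
Let $W_n$ have one of the four patterns, with independent entries $z_j$ whose moments are finite, where $z_j=0$ unless $j\in J_n\setminus\{0,cn\}$. Put $h_{m,n}(t)=n\E[z_{\lceil nt\rceil}^m]$ for $0<t<c$. Suppose that for every $m\ge1$,
\begin{equation}\label{eq:h}
\sup_{n,t}|h_{m,n}(t)|<\infty\qquad\text{and}\qquad h_{2m,n}\to g_{2m}\ \text{ almost everywhere}.
\end{equation}
Then for every $k\geq 1$, with $Q_\sigma=(0,1]\times(0,c)^{|\sigma|}$,
\begin{equation}\label{eq:beta}
\frac1n\E[\Tr(W_n^k)]\longrightarrow
\beta_k:=\sum_{\substack{\sigma\in\mathcal P(k),\ \eps\in D^k\\ (\sigma,\eps)\ \mathrm{balanced}}}
\int_{Q_\sigma}K_{\sigma,\eps}(v,u)\prod_{V\in\sigma}g_{|V|}(u_V)\,dv\,du .
\end{equation}
\end{lemma}

\begin{proof}
The trace is the sum of $\prod_{r=1}^k z_{L(p_{r-1},p_r)}$ over all circuits $p_0,p_1,\ldots,p_k=p_0$ in $[n]$. Only circuits with all labels in $(0,cn)$ matter. Record such a circuit by its starting point $p=p_0$, the partition $\sigma$ that groups the steps with equal labels, the labels $j=(j_V)_{V\in\sigma}$, and the signs $\eps$ given by \eqref{eq:link}. These data determine the circuit. By \eqref{eq:link}, they come from a circuit exactly when $\chi_{\sigma,\eps}(p/n,j/n)=1$. So, by independence,
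\begin{align}
\frac1n\E[\Tr(W_n^k)]
&=\sum_{\sigma,\eps}\frac1{n^{|\sigma|+1}}\sum_{p\in[n]}\ \sum_{j:\,0<j_V<cn}
\chi_{\sigma,\eps}\Big(\frac pn,\frac jn\Big)\prod_{V\in\sigma}n\E\big[z_{j_V}^{|V|}\big]\nonumber\\
&=\sum_{\sigma,\eps}\int_{Q_\sigma}
\chi_{\sigma,\eps}\Big(\frac{\lceil nv\rceil}n,\frac{\lceil nu\rceil}n\Big)
\prod_{V\in\sigma}h_{|V|,n}(u_V)\,dv\,du ,\label{eq:exact}
\end{align}
with the ceiling taken coordinatewise. The second equality holds because the integrand is constant on the cube of side $1/n$ with upper corner $(p/n,j/n)$, and vanishes outside these cubes.

By \eqref{eq:h}, the integrands are bounded uniformly in $n$. Apply Lemma \ref{lem:generic} at almost every point. If $(\sigma,\eps)$ is not balanced, the integrand there is zero for all large $n$. If it is balanced, all $|V|$ are even and the integrand tends to $K_{\sigma,\eps}\prod_Vg_{|V|}(u_V)$. Bounded convergence gives \eqref{eq:beta}.
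\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

We use two classical facts. The first is the \textit{moment convergence theorem} \cite[Appendix B]{BaiS}. Suppose that for every $k$ the $k$th moments of probability measures $\nu_n$ on $\mathbb R$ converge to a finite limit $\beta_k$, and that $\sum_k\beta_{2k}^{-1/(2k)}=\infty$. Then exactly one probability measure has the moments $\beta_k$, and $\nu_n$ converges weakly to it.

The second is the \textit{Hoffman--Wielandt inequality} \cite{HW}: the ordered eigenvalues of real symmetric matrices satisfy $\sum_i(\lambda_i(A)-\lambda_i(B))^2\le\Tr(A-B)^2$. In our patterns a label occurs at most twice in each row. So if $A$ and $B$ have the same pattern, with entries $\xi_j$ and $\zeta_j$, and $f$ is $1$-Lipschitz, then
\begin{equation}\label{eq:hw}
\Big|\int f\,d\mu_A-\int f\,d\mu_B\Big|^2\le\frac1n\Tr(A-B)^2\le2\sum_{j\in J_n}(\xi_j-\zeta_j)^2 .
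\end{equation}

\subsection{Proof of Theorems \ref{thm:rc}--\ref{thm:th}}

\noindent\textbf{Step 1} (centring). A uniform limit of Riemann integrable functions is Riemann integrable, hence bounded and almost everywhere continuous. So A(i) and A(ii) give, for every $m\ge1$,
\begin{equation}\label{eq:used}
\max_j\E[y_j^{2m}]=O(n^{-1}),\quad
n\E[y_{\lceil nt\rceil}^{2m}]\to g_{2m}(t)\ \text{a.e.},\quad
\max_j|\E y_j|=o(n^{-1/2}).
\end{equation}
Let $z_j=y_j-\E y_j$ for $j\in J_n\setminus\{0,cn\}$, and $z_j=0$ otherwise. Let $W_n$ be the matrix with these entries. By Cauchy--Schwarz, $\max_j|\E[y_j^r]|=O(n^{-1/2})$ for every $r\ge1$. Hence, uniformly in $j\in J_n\setminus\{0,cn\}$,
\[
\E[z_j^{2m}]-\E[y_j^{2m}]
=(\E y_j)^{2m}+\sum_{r=1}^{2m-1}\binom{2m}{r}\E[y_j^r](-\E y_j)^{2m-r}=o(n^{-1}).
\]
This proves \eqref{eq:h} for the even orders. The odd orders are bounded too, since $h_{1,n}=0$ and $|z|^{2m+1}\le z^{2m}+z^{2m+2}$. By Lemma \ref{lem:moments}, the moments of $\E\mu_{W_n}$ converge to the $\beta_k$.

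\medskip
\noindent\textbf{Step 2} (the limit). Balanced pairs have even partitions, and $|D|^kc^{|\sigma|}\le2^k$ for every pattern. Therefore
\[
\beta_{2k-1}=0\qquad\text{and}\qquad 0\le\beta_{2k}\le2^{2k}\alpha_{2k}.
\]
By A(iii) and the moment convergence theorem, $\E\mu_{W_n}$ converges weakly to the unique law $\mu$ with moments $\beta_k$. The reflection of $\mu$ has the same moments, so $\mu$ is symmetric.

\medskip
\noindent\textbf{Step 3} (return to the given entries). By \eqref{eq:used},
\[
\sum_{j\in J_n}\E[(y_j-z_j)^2]\le2n\max_j(\E y_j)^2+2\max_j\E[y_j^2]\to0 .
\]
By \eqref{eq:hw}, $\int f\,d\mu_{Z_n}-\int f\,d\mu_{W_n}\to0$ in $L^2$ for every bounded Lipschitz $f$. Thus $\E\mu_{Z_n}$ converges weakly to $\mu$. Condition \eqref{eq:trunc} says that $\sum_j\E[(x_j-y_j)^2]\to0$, so \eqref{eq:hw} gives part (b) of each theorem in the same way. This proves Theorem \ref{thm:th}.

\medskip
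\noindent\textbf{Step 4} (the circulant moments). For the circulants $K_{\sigma,\eps}\equiv1$, so the integral in \eqref{eq:beta} equals $\prod_V\int_0^cg_{|V|}$.

For $RC_n$ we have $d_V=\sum_{r\in V}(-1)^r$. Hence the single available $\eps$ is balanced exactly when $\sigma$ is symmetric, and $\beta_{2k}=\sum_{\sigma\in S(2k)}C_\sigma$.

For $SC_n$ we have $d_V=\sum_{r\in V}\eps_r$. A block of size $2m$ has $\binom{2m}{m}$ balanced choices of signs, so it gives the factor $\binom{2m}m\int_0^{1/2}g_{2m}=a_{2m}C_{2m}$. Hence $\beta_{2k}=\sum_{\sigma\in E(2k)}a_\sigma C_\sigma$.

Finally, for i.i.d.\ entries, \eqref{eq:used} shows that $g_{2m}=\lim_nn\E[y_1^{2m}]$ almost everywhere. So $C_{2m}$ equals this limit in both cases. \qed

\subsection{Proof of Theorem \ref{thm:prob}}

By Step 3 it suffices to treat $W_n$. Let $X_k=\frac1n\Tr(W_n^k)$. Expanding both traces in $\E[X_k^2]$ gives \eqref{eq:exact} with $\sigma\in\mathcal P(2k)$, $\eps\in D^{2k}$ and two starting points $v,v'\in(0,1]$. One walk takes the steps $1,\ldots,k$ and the other takes the steps $k+1,\ldots,2k$. The indicator is now the product of the factors $K,K'$ of the two walks and the indicator that both walks close and the $u_V$ are distinct. The proof of Lemma \ref{lem:generic} applies to it unchanged. Hence
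\[
\E[X_k^2]\to\sum_{\sigma,\eps}\int K(v,u)\,K'(v',u)\prod_{V\in\sigma}g_{|V|}(u_V)\,dv\,dv'\,du ,
\]
where the sum is over the pairs whose restrictions to both halves of $[2k]$ are balanced. The terms in which no block meets both halves add up to $\beta_k^2$. So $\lim_n\Var X_k$ is the sum of the remaining terms. Each of these is non-negative and has a block of even size at least $4$.

Suppose $g_4=0$ a.e. By Cauchy--Schwarz and \eqref{eq:used}, $g_{2m}^2\le g_4\,g_{4m-4}=0$ a.e.\ for all $m\ge2$. Thus $\Var X_k\to0$, and $X_k\to\beta_k$ in probability for every $k$. Every subsequence has a further subsequence along which all these limits hold almost surely. Along it, $\mu_{W_n}\to\mu$ weakly almost surely, by the moment convergence theorem. This gives convergence in probability.

Suppose instead that $g_4>0$ on a set of positive measure. Take $k=2$, the one-block partition of $[4]$, and $\eps=(1,-\eta,1,-\eta)$. Each walk has the form $v\mapsto\eta v+u\mapsto v$, so this term is $\int_0^cw(u)^2g_4(u)\,du$. Here $w(u)=\int_0^1K\,dv$ equals $1$ for the circulants, $1-u$ for $T_n$ and $\min(u,2-u)$ for $H_n$. As $w>0$ on $(0,c)$, we get $\lim_n\Var X_2>0$.

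Let $Y_R=\int\min(x^2,R)\,d\mu_{W_n}(x)$. Since $0\le X_2-Y_R\le X_4/R$ and $X_4^2\le X_8$,
\[
\liminf_n\sqrt{\Var Y_R}\ \ge\ \lim_n\sqrt{\Var X_2}-\frac{\sqrt{\beta_8}}{R}\ >\ 0
\]
for large $R$. The variables $Y_R$ are bounded by $R$, so they cannot converge in probability to a constant. Hence $\mu_{W_n}$ does not converge in probability to $\mu$. \qed

\section{Discussion}\label{sec:disc}

\subsection{Sparse entries}\label{sec:sparse}

Let the entries be Bernoulli$(\lambda/n)$ with $\lambda>0$, and take $t_n=\infty$. Assumption A holds with $g_{2m}\equiv\lambda$, and \eqref{eq:trunc} is trivial. The matrix is zero with probability tending to $e^{-c\lambda}$, whereas $\beta_2>0$. So the ESD converges to $\mu$ neither in probability nor almost surely, in agreement with \cite{BB}.

Almost sure convergence can fail even when $g_4=0$. Let $A_n$ have Bernoulli$(n^{-2})$ entries, independent also across $n$. Then all $g_{2m}$ vanish and $\mu=\delta_0$. Consider the event that exactly one $x_j$ is non-zero and its label lies in $[n/4,n/2]$. Its probability is asymptotic to $1/(4n)$, so by the second Borel--Cantelli lemma it almost surely occurs infinitely often. On this event $\|A_n\|\le2$, and
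\[
\int\min(x^2,4)\,d\mu_{A_n}(x)=\frac1n\Tr(A_n^2)\ge\frac14-\frac1n .
\]

\subsection{The condition on odd moments}\label{sec:odd}

Of the odd moment conditions in A(i), we used only $\max_j|\E y_j|=o(n^{-1/2})$. Here the absolute value cannot be dropped, and $o$ cannot be replaced by $O$. Take $t_n=\infty$, $x_0=0$ and $x_j=-n^{-1/2}$ for $j\ge1$. Then $\max_j\E[y_j^{2m-1}]=0$ and we may take $g_{2m,n}=n^{1-m}\one_{(0,1]}$, so the formula of Theorem \ref{thm:sc} would give $\beta_2=1$. But $SC_n$ differs from $n^{-1/2}I$ by a matrix of rank one, so its LSD is $\delta_0$.

\subsection{Band matrices}

Conditions A(i) and A(ii) entered the proofs only through \eqref{eq:used}. So all four theorems hold under \eqref{eq:used} and A(iii), with bounded measurable $g_{2m}$. For example, start from entries that satisfy Assumption A, and set $x_j=0$ for $j>m_n$, where $m_n/n\to\gamma>0$. This may destroy the uniform convergence in A(ii), but \eqref{eq:used} holds with $g_{2m}\one_{[0,\gamma]}$ in place of $g_{2m}$. The theorems therefore apply directly to these band matrices.

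\end{document}
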